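# Weierstrass sections for parabolic adjoint action in all classical types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fittouhi and Joseph proved that, in type A, the derived group of any parabolic subgroup acts on the nilradical with a Weierstrass section. We determine exactly which parabolic subgroups of the orthogonal and symplectic groups have this property, and we construct a section whenever one exists. It follows that the property holds for all parabolic subgroups of a simple group precisely in types $A_n$, $B_2$, $B_3$ and $G_2$. We also show that the nilfibre need not be equidimensional.

## 1. Introduction

Let $P$ be a parabolic subgroup of a connected reductive complex group $G$. Let $P'$ be its derived group and $\mathfrak m$ the nilradical of its Lie algebra. By Richardson's theorem [R], $P$ has a dense orbit in $\mathfrak m$. Hence $\mathbb C[\mathfrak m]^{P'}$ is the polynomial algebra on the irreducible $P$-semi-invariants, and these have linearly independent weights [FJ1, 2.2]. We call them *fundamental*. Their common zero set is the *nilfibre* $\mathscr N$. A *Weierstrass section* is an affine subspace $\Sigma\subset\mathfrak m$ such that restriction $\mathbb C[\mathfrak m]^{P'}\to\mathbb C[\Sigma]$ is an isomorphism.

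### Previous results

In type A the fundamental semi-invariants are those of Benlolo and Sanderson [BS, JM]. The main theorem of [FJ1] is that in type A a Weierstrass section always exists. Fittouhi and Joseph later found a canonical section [FJ2, FJ3], and attached a section and a component of $\mathscr N$ to each "component tableau" [FJ4]. The preprint [F], building on [FJ5], shows that every component arises in this way.

All of this concerns type A. For the other classical types the fundamental semi-invariants were determined by Perelman [Pe], as reported in [FJ1, FJ5]. A conjecture formulated for all simple Lie algebras in [FJ1, 3.6.7] predicts, among other things, that $\mathscr N$ is equidimensional and that Weierstrass sections exist. (Its part about dense orbits was disproved in [FJ2].) Extending the construction beyond type A is posed as an open problem in [FJ3, 1.3]. I know of no earlier general result on sections outside type A.

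### New results

Let $G=SO(V)$ or $Sp(V)$, with form $\langle\,,\rangle$. Write $V=\bigoplus_{l=-r}^rV_l$, where $\langle V_k,V_l\rangle=0$ unless $k+l=0$. Let $P$ be the stabiliser of the flag $(V_{\le l})_l$, so that
$$\mathfrak m=\{x\in\operatorname{Lie}G:\ xV_l\subset V_{<l}\text{ for all }l\}.$$
Put $m=\dim V_0\ge0$ and $n_l=\dim V_l\geq 1$ for $1\le l\le r$. Thus the blocks $GL(n_l)$ of the Levi factor are **numbered from the middle outwards**. For $SO(V)$ we assume $m\ne2$, since the case $m=2$ is the case $m=0$ with an additional first block of size $1$. Every parabolic subgroup has this form.

We call $V_l$ a *column* and the numbers $n_1,\dots,n_r$ the *heights*. For a height $s$, let $i_s$ be the least $l\geq1$ with $n_l=s$. Let $j_s$ be the second least, if it exists. We distinguish three kinds of integers $k\ge0$, called *levels*.

| | quadratic | Pfaffian | skew |
|---|---|---|---|
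| $SO(V)$ | $0<k<m$ | $k\ge m$, $k-m$ even | $k>m$, $k-m$ odd |
| $Sp(V)$ | $k>m$ | $k\le m$, $k$ even | $k<m$, $k$ odd |

Both neighbours of a skew level are Pfaffian. A skew height is *active* if it occurs at least twice among $n_1,\dots,n_r$. A *string* is a maximal progression $S=\{s,s+2,\dots,s+2k\}$ of active heights. Put $\partial S=\{s-1,s+1,\dots,s+2k+1\}$.

**Theorem 1.** *The following are equivalent.*

**(a)** *The action of $P'$ on $\mathfrak m$ has a Weierstrass section.*

**(b)** *The differentials of the fundamental semi-invariants are linearly independent at some point of $\mathscr N$.*

**(c)** *No two quadratic heights differ by $1$, and for every string $S$ there is $t_0\in\partial S$ such that:*

- *(c1) no element of $\partial S\setminus\{t_0\}$ is zero or a height;*
- *(c2) $i_{s'}<j_s$ whenever $s,s'\in S$ and $s$ lies between $t_0$ and $s'$;*
- *(c3) if $t_0$ is a height, then $i_s<i_{t_0}$ for all $s\in S$.*

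*When (c) holds, Section 3 gives an explicit section on which the fundamental semi-invariants are affine coordinates.*

**Corollary 2.** *All parabolic subgroups of a simple group admit a Weierstrass section if and only if the group has type $A_n$, $B_2=C_2$, $B_3$ or $G_2$.*

**Corollary 3.** *In $SO_{11}$ with $m=1$, a section exists for $(n_1,n_2,n_3)=(2,2,1)$ but not for $(1,2,2)$. So existence is not determined by the Levi factor. For $(2,2,1)$ the nilfibre is not equidimensional.*

The construction also gives a short proof of the type A theorem. We do not classify the individual parabolic subgroups in types $E$ and $F$. We derive the fundamental semi-invariants in the form we need, without using [Pe], and claim no novelty for their determination. The use of leading coefficients of corner minors comes from [BS]. Building a section column by column, and factoring one invariant modulo others, have type A precedents in [FJ3] and [FJ5, F].

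Throughout, $\doteq$ means equality up to a nonzero constant factor.

## 2. The semi-invariants

### 2.1. Transport through a column

Put $E=V_1\oplus\dots\oplus V_r\cong V/V_{\le0}$. The group $P$ maps onto the stabiliser $P_E\subset GL(E)$ of the induced flag. Let $\mathfrak m_E$ be the nilradical for $P_E$.

An element $x\in\mathfrak m$ is equivalent to a triple $(X,A,C)$. Here $X\in\mathfrak m_E$ and $A:E\to V_0$ are components of $x|_E$, and $C(v,w)=\langle v,xw\rangle$ for $v,w\in E$. The form $C$ is skew for $SO$ and symmetric for $Sp$. There is no other constraint.

Fix bases $b_{l,1},\dots,b_{l,n_l}$ of the $V_l$ and put $\omega_l=b_{l,1}\wedge\dots\wedge b_{l,n_l}$. Let $X_l$ equal $X$ on $V_l$ and $0$ on the other columns. Let $\theta_l(u)$ equal $u$ on $V_l$ and $1$ on the other columns. Put $\tau_l(u)=(1+X_l)\theta_l(u)$. Induction on $r$ gives
$$\tau(u):=\tau_1(u)\cdots\tau_r(u)=u(1-uX)^{-1}.$$
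Only the first $j$ factors act on a vector of $V_j$.

Linear maps act on $\Lambda^kE$ by their exterior powers. On $\Lambda^kE$ we have
$$\tau_l(u)=u^{\min(k,n_l)}T_l+\text{lower powers of }u,\qquad T_l=(1+X_l)\pi_l,$$
where $\pi_l$ is the projection onto the part of degree $\min(k,n_l)$ in $V_l$. If $k=n_l$, then $\pi_l=\omega_l\otimes\omega_l^*$ has rank one.

A nonzero decomposable multivector $a$ determines a subspace $\operatorname{sp}a$. Call two decomposable multivectors *incident* if one is zero or their subspaces are nested. We use the same terms for covectors, on which operators act from the right. The set of incident pairs is closed, and is stable under $GL(E)$ and under rescaling either member. Taking leading coefficients gives the first of the following facts. The second is immediate from the definition of $\pi_l$.

- **(I1)** The operators $\pi_l$ and $T_l$ preserve decomposability and incidence, for multivectors and for covectors.
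- **(I2)** For decomposable $a$ and $\gamma$, the multivector $\pi_la$ is incident with $\omega_l$, and the covector $\gamma\pi_l$ is incident with $\omega_l^*$. In particular $T_la$ is incident with $T_l\omega_l$.

### 2.2. Forms on exterior powers

Put $H_u(v,w)=C(v,w)-u\langle Av,Aw\rangle$. Solving $(1-ux)w'=w$ block by block gives
$$\langle v,u(1-ux)^{-1}w\rangle=-H_u(\tau(-u)v,\tau(u)w)\qquad(v,w\in E).\tag{1}$$
Extend $H_u$ to $\Lambda^kE$ by Gram determinants. Since $A$ has rank at most $m$, we may write
$$H_u=u^{\min(k,m)}\bigl(B_k+u^{-1}B'_k+\cdots\bigr).$$
For a Pfaffian level $t$, define $p_t\in\Lambda^tE^*$ by
$$p_t=A^*\mathrm{vol}_{V_0}\wedge C^{\wedge (t-m)/2}\quad(SO),\qquad p_t=\bigl(A^*\langle\,,\rangle\bigr)^{\wedge t/2}\quad(Sp).$$
These definitions make sense on any space carrying a pair $(A,C)$, and they commute with pull-back.

**Lemma 4.** *Let $z=v_1\wedge\dots\wedge v_k$.*

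1. *If $k$ is Pfaffian, then $B_k(z,z)\doteq p_k(z)^2$.*
2. *If $k$ is skew, then $B_k$ is skew-symmetric. Moreover, for decomposable $\kappa\in\Lambda^{k-1}E$,*
$$B_k(\kappa\wedge v,\kappa\wedge w)\doteq p_{k-1}(\kappa)\,p_{k+1}(\kappa\wedge v\wedge w).\tag{2}$$
3. *If $k$ is quadratic, then $B_k(z,z)\doteq\det M$ for the following symmetric matrix $M$. For $SO$ it is $(\langle Av_a,Av_b\rangle)$. For $Sp$ it is $(C(v_a,v_b))$ bordered by the $m\times k$ matrix $(Av_a)$, its transpose, and an $m\times m$ zero block.*

*Proof.* We have $H_{-u}(w,v)=\mp H_u(v,w)$ on $E$, with the upper sign for $SO$. So $B_k$ has symmetry sign $(\mp1)^k(-1)^{\min(k,m)}$, which is $-1$ at skew levels.

For $k\le m$, the form $B_k$ is, up to sign, the Gram determinant of $\langle A\cdot,A\cdot\rangle$.

For $k>m$, we may assume by density that $A$ maps the first $m$ factors of $z$ (or $\kappa$) to a basis of $V_0$, of volume $\nu$ say. After subtracting combinations of these factors, we may assume that $A$ kills all the other vectors involved. Up to constants, $B_k$ is then $\nu^2$ times the Gram determinant of $C$ on the other vectors. For $SO$, each $p_t$ is likewise $\nu$ times a Pfaffian of $C$.

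The assertions now reduce to $\det=\mathrm{Pf}^2$ and to Cayley's identity, which is (2) for a single skew form. To check Cayley's identity, assume the form is nondegenerate on $\operatorname{sp}\kappa$ and make $v,w$ orthogonal to $\operatorname{sp}\kappa$. Both sides become $\mathrm{Pf}(\kappa)^2$ times the pairing of $v$ and $w$. ∎

### 2.3. The list of generators

For a height $s$ put $\xi_s=T_1\cdots T_{i_s}\omega_{i_s}\in\Lambda^sE$. By (I1) and (I2), the $\xi_s$ are decomposable and pairwise incident.

If $i<j$ are successive columns of $E$ of the same height, put
$$f_j=\omega_i^*T_{i+1}\cdots T_j\omega_j .$$
For a quadratic height $s$ and a Pfaffian height $t$, put
$$\Delta_s=B_s(\xi_s,\xi_s),\qquad \Delta_t=p_t(\xi_t).$$
For an active height $s$, with $j=j_s$ and $d=\sum_{l=1}^j\min(s,n_l)$, define $\eta_s$ and $\Delta_s$ by
$$\tau(u)\omega_j=u^d(f_j\xi_s+u^{-1}\eta_s+\cdots),\qquad
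\Delta_s=f_jB'_s(\xi_s,\xi_s)+2B_s(\xi_s,\eta_s).$$
The list of all $f$'s and $\Delta$'s has
$$g=r-\#\{\text{skew heights occurring exactly once}\}$$
members. We shall see in Section 3 that they are nonzero, and in Section 4 that they are the fundamental semi-invariants.

**Lemma 5.** *The members of the list are $P$-semi-invariants with distinct weights.*

*Proof.* Let $i<j$ be two columns of $V$ of the same dimension $s$, where negative indices are allowed. Apply 2.1 to the operator induced by $x$ on $Y=V_{\le j}/V_{<i}$. Each coefficient of $u(1-ux)^{-1}$, acting on $\Lambda^sY$, depends $P$-equivariantly on $x$. The top coefficient is
$$T_i\cdots T_j=c_{ij}\,\omega_i\otimes\omega_j^*,\qquad c_{ij}=\omega_i^*T_{i+1}\cdots T_j\omega_j.$$
The scalar $c_{ij}$ is unchanged if columns are adjoined on either side of $Y$. The lines spanned by $\omega_i$ and $\omega_j^*$ are $P$-stable, so $c_{ij}$ is a semi-invariant.

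This covers $f_j=c_{ij}$. By (1), $c_{-i,i}\doteq B_s(\xi_s,\xi_s)$ for $i=i_s$. Factors of a nonzero semi-invariant are semi-invariants, because $P$ is connected. With Lemma 4, this covers quadratic and Pfaffian heights.

Now let $s$ be active, $i=i_s$ and $j=j_s$. Then $c_{-i,i}=0$, so $T_{-i}\cdots T_i=0$ on $s$-vectors. Consider the next-to-top coefficient of $\tau_{-j}(u)\cdots\tau_j(u)$ on $\Lambda^s(V_{\le j}/V_{<-j})$. It is a sum of products in which exactly one $T_l$ is replaced by the next coefficient of $\tau_l$. The terms with $l=\pm j$ contain $T_{-i}\cdots T_i$ and vanish. All other terms are multiples of $\omega_{-j}\otimes\omega_j^*$. The resulting scalar is therefore a semi-invariant. By (1) it is, up to a constant,
$$f_j^2B_s'(\xi_s,\xi_s)+f_jB_s(\xi_s,\eta_s)-f_jB_s(\eta_s,\xi_s)=f_j\Delta_s.$$
Hence $\Delta_s$ is a semi-invariant.

The characters $\delta_l=\det_{V_l}$, $1\le l\le r$, form a basis of the character group of $P$. Up to a common sign, $f_j$ has weight $\delta_j-\delta_i$. The weight of $\Delta_s$ is $2\delta_{i_s}$, $\delta_{i_s}$ or $\delta_{i_s}+\delta_{j_s}$, according as $s$ is quadratic, Pfaffian or active. ∎

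### 2.4. Counting

Let $X^\circ\in\mathfrak m_E$ send $b_{l,k}$ to the preceding vector $b_{l',k}$ of the same *row* $k$, or to $0$ if there is none. Its $P_E$-orbit is dense in $\mathfrak m_E$ [BHRR].

We also use the Jordan type of a Richardson element of $\mathfrak m$, that is, an element of the dense orbit ([H]; see also [CM, §7.3]). Put
$$\mu_k=\#\{l\in[-r,r]:\dim V_l\ge k\}.$$
The Jordan type is the orthogonal or symplectic collapse $\lambda$ of $\mu$. Explicitly, for each skew $s$ with $\mu_s>\mu_{s+1}$, replace $(\mu_s,\mu_{s+1})$ by $(\mu_s-1,\mu_{s+1}+1)$. Conversely, any $x\in\mathfrak m$ of type $\lambda$ is a Richardson element. Indeed $\dim Gx=2\dim\mathfrak m$, and hence $\dim Px\ge\dim\mathfrak m$.

**Lemma 6.** *There are at most $g$ fundamental semi-invariants on $\mathfrak m$. On $\mathfrak m_E$ there are at most as many as there are $f$'s.*

*Proof.* The weight $\sum c_l\delta_l$ of a semi-invariant is trivial on the stabiliser of a point of the dense orbit. On $\mathfrak m_E$, rescaling row $k$ fixes $X^\circ$, so $\sum_{n_l\ge k}c_l=0$. This gives one independent relation for each distinct height, and proves the second assertion.

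Now let $s$ be a skew height occurring exactly once, so that $\mu_s=\mu_{s+1}+2$. Choose a graded orthogonal decomposition $V=V'\oplus V''$ with
$$\dim V'_l=\#\bigl(\{s,s+1\}\cap[1,\dim V_l]\bigr).$$
These dimensions are $0$ or $2$, except at $l=\pm i_s$, where they are $1$. So we can write $V'=U\oplus U^*$ with $U,U^*$ graded and isotropic, where $U$ contains $V'_{i_s}$ and one line from each two-dimensional $V'_l$.

Let $x'$ act on $U$ as a single Jordan block lowering the grading, and dually on $U^*$. It has type $(\mu_s-1,\mu_{s+1}+1)$. Let $x''$ be a Richardson element for $V''$, whose partition $\mu''$ is $\mu$ with the entries $s$ and $s+1$ deleted. Then $x'+x''$ has type $\lambda$.

The one-dimensional torus acting with weights $1,-1,0$ on $U,U^*,V''$ lies in $P$ and fixes $x'+x''$. Among the $\delta_l$, only $\delta_{i_s}$ is nontrivial on it. Hence $c_{i_s}=0$ for every semi-invariant, and the weights span a space of dimension at most $g$. ∎

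We shall repeatedly use the following observation.

**(R)** *Suppose there are at most $k$ fundamental semi-invariants, and an affine-linear map $\mathbb C^k\to\mathfrak m$ pulls $k$ semi-invariants back to nonzero multiples of the $k$ coordinates. Then its image is a Weierstrass section, and these semi-invariants are the fundamental ones.*

Indeed, the map is injective, and pull-back is a surjection onto $\mathbb C[y_1,\dots,y_k]$ from a domain of dimension at most $k$. So pull-back is an isomorphism. A factorisation of one of the semi-invariants would then give a factorisation of a coordinate.

## 3. Construction of sections

### 3.1. Words

Fix a set $Q$ of quadratic heights, no two of which differ by $1$. Let $F$ have basis $e_1,\dots,e_N$, where $N$ is large and $N\equiv m\pmod 2$. Put $F_k=\operatorname{span}(e_1,\dots,e_k)$.

We equip $F$ with a pair $(A_0,C_0)$. The map $A_0:F\to V_0$ is bijective on $F_m$ and kills the other $e_k$. The form $C_0$ has the same symmetry as $C$ and vanishes on $F_m\times F$. Of the two matrices
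$$(\langle A_0e_a,A_0e_b\rangle)_{a,b\le m},\qquad (C_0(e_a,e_b))_{a,b>m},$$
one is skew and one is symmetric. We take both to be block diagonal:

- The skew one has blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on the pairs $\{s,s+1\}$ with $s$ skew.
- The symmetric one has blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on the pairs $\{s,s+1\}$ with $s\in Q$, and blocks $(1)$ elsewhere.

A *word* consists of the column symbols $D_{n_1},\dots,D_{n_r}$, in this order, interspersed with *letters* $R_k(y)$. Each letter has its own variable $y$. The letters are as follows, and there are no others.

- **(W1)** The word begins with one letter $R_s$ for each $s\in Q$.
- **(W2)** Between any two successive columns of the same height $k$ there is exactly one letter $R_k$. Such letters are called *inner*.
- **(W3)** For each Pfaffian level $0<t<N$ there may be one further letter $R_t$. It must precede all columns of height $t$.

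Start with the vectors $v_k=e_k$ in $E\oplus F$, and read the word from left to right.

- At $R_k(y)$, replace $(v_k,v_{k+1})$ by $(yv_k+v_{k+1},\,v_k)$.
- At column $l$, for each $k\le n_l$, define $Xb_{l,k}\in E$ and $Jb_{l,k}\in F$ by $Xb_{l,k}+Jb_{l,k}=v_k$. Then replace $v_k$ by $b_{l,k}$.

This defines $X\in\mathfrak m_E$ and $J:E\to F$, depending on the variables $\mathbf y$. Put
$$x(\mathbf y)=(X,\ A_0J,\ J^*C_0)\in\mathfrak m.$$

**Lemma 7.** *The map $\mathbf y\mapsto x(\mathbf y)$ is affine-linear.*

*Proof.* We claim that whenever a letter $R_k$ is read, $v_k$ is one of the fixed basis vectors of $E\oplus F$. Between two letters $R_k$ there is a column of height $k$. So the last symbol to change $v_k$, if any, was a column or a letter $R_{k-1}$. A column puts a basis vector there, and so does $R_{k-1}$, by induction. This proves the claim.

Thus variables only ever multiply basis vectors, and $X$ and $J$ are affine-linear. For $J^*C_0$ it suffices to show that the vectors $e_a$ which get multiplied by variables span a $C_0$-isotropic subspace.

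After a column of height $k$, the vectors $v_1,\dots,v_k$ stay in $E$ until the next $R_k$. So an inner letter multiplies a vector of $E$. A letter of type (W1) multiplies $e_s$ with $s\in Q$. A letter $R_t$ of type (W3) multiplies a vector of $E+F_t$, which is harmless if $t\le m$. If $t>m$, then $G=SO(V)$ and $t-1$ is skew. All letters $R_{t-1}$ are then inner, so the vector multiplied by $R_t$ is $e_t$ or lies in $E$.

Modulo $F_m$, we therefore only meet vectors $e_s$ with $s\in Q$ (for $Sp$), or vectors $e_t$ with $t$ Pfaffian (for $SO$). In both cases their span is isotropic. ∎

### 3.2. Evaluation

Regard the symbols as operators on $F$. The operator $D_k$ multiplies $e_1,\dots,e_k$ by $u$. The operator $R_k(y)$ sends $e_k\mapsto ye_k+e_{k+1}$ and $e_{k+1}\mapsto e_k$. Both fix the remaining basis vectors.

Define $\psi:E\oplus F\to F[u]$ to be $J\tau(u)$ on $E$ and the identity on $F$. Then $\psi(b)=u\,\psi(Xb+Jb)$ for $b\in E$. By induction, at every moment $\psi(v_k)=\Psi e_k$, where $\Psi$ is the product of the symbols read so far. Writing $\Psi_l$ for the product up to and including column $l$, we get
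$$J\tau(u)\omega_l=\Psi_l\mathbf e_{n_l},\qquad\text{where } \mathbf e_k=e_1\wedge\dots\wedge e_k.\tag{3}$$

For a product $\Psi$ of symbols acting on $\Lambda^kF$, let $[\Psi]$ be its coefficient of $u^{\sum\min(k,n_l)}$, the sum being over the columns in $\Psi$. This operation is multiplicative. Put
$$\mathbf e_k'=\mathbf e_{k-1}\wedge e_{k+1},\qquad L_k=\Lambda^{k-1}F_k\wedge\operatorname{span}(e_{k+1},\dots,e_N).$$
Then
$$D_a\mathbf e_k=u^{\min(a,k)}\mathbf e_k,\qquad R_a\mathbf e_k=\pm\mathbf e_k\ \ (a\ne k),\qquad R_k(y)\mathbf e_k=y\mathbf e_k+\mathbf e'_k.\tag{4}$$
The space $L_k$ contains $\mathbf e_k'$, is preserved by every symbol other than $R_k$, and is killed by $[D_k]$.

Let $t$ be Pfaffian, and let $\Psi$ be an initial segment of the word containing no inner letter $R_t$. Define $h_t(\Psi)=y$ if $\Psi$ contains a letter $R_t(y)$, and $h_t(\Psi)=1$ otherwise. The block structure of $(A_0,C_0)$ gives $p_t(\mathbf e_t)\ne0$ and $p_t(L_t)=0$. So (4) yields
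$$p_t([\Psi]\mathbf e_t)\doteq h_t(\Psi).\tag{5}$$

**Proposition 8.** *At $x(\mathbf y)$ the following hold.*

1. *$f_j=\pm y$, where $R_{n_j}(y)$ is the inner letter between column $j$ and the previous column of that height.*
2. *For a quadratic height $s$, we have $\Delta_s\doteq1$ if $s\notin Q$. If $s\in Q$ and $R_s(y)$ is its letter of type (W1), then $\Delta_s\doteq y$.*
3. *For a Pfaffian height $t$, we have $\Delta_t\doteq h_t(\Psi_{i_t})$.*
4. *For an active height $s$, we have $\Delta_s\doteq h_{s-1}(\Psi)h_{s+1}(\Psi)$, where $\Psi$ is the segment preceding the first letter $R_s$.*

*Proof.* 1. Let $i<j$ be successive columns of height $s$. By (4) and the properties of $L_s$, we have $[\Psi_j]\mathbf e_s=\pm y[\Psi_i]\mathbf e_s$. By (3), we also have $[\Psi_j]\mathbf e_s=f_j[\Psi_i]\mathbf e_s$. It remains to see that $[\Psi_i]\mathbf e_s$ is not identically zero. For $i=i_s$ its $\mathbf e_s$-coefficient is, up to sign, $1$ or a variable. The general case follows by induction.

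2. If $s\notin Q$, then $J\xi_s=\pm\mathbf e_s$. If $s\in Q$, then $J\xi_s=\pm\mathbf e_{s-1}\wedge(ye_s+e_{s+1})$, because the letters of type (W1) commute. Now apply part 3 of Lemma 4, noting that $ye_s+e_{s+1}$ has square length $2y$.

3. This follows from (3) and (5).

4. Let $R_s(y)$ be the first letter of level $s$. Put $d_k=\sum\min(k,n_l)$, summed over the columns in $\Psi$. Exactly one of these columns has height $s$, so
$$d_{s-1}+d_{s+1}=2d_s-1.\tag{6}$$
We have $\Psi\mathbf e_s=\pm u^{d_s}\mathbf e_s$. Also, $\Psi_{j_s}\mathbf e_s$ equals $y\Psi\mathbf e_s+\Psi\mathbf e_s'$ up to sign and a power of $u$. Hence $J\xi_s=\pm\mathbf e_s$, and $\pm J\eta_s$ is the coefficient of $u^{d_s-1}$ in $\Psi\mathbf e'_s$.

Since $H_u(e_s,F_s)=0$, we have $B'_s(\mathbf e_s,\mathbf e_s)=0$. Finally, (2) gives
$$B_s(\Psi\mathbf e_s,\Psi\mathbf e_s')\doteq p_{s-1}(\Psi\mathbf e_{s-1})\,p_{s+1}(\Psi\mathbf e_{s+1}).$$
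Compare coefficients of $u^{2d_s-1}$, using (5) and (6). ∎

Take $Q=\varnothing$ and a word with only inner letters. By Lemma 6 and (R), the family $X(\mathbf y)$ is a Weierstrass section in $\mathfrak m_E$, and the $f_j$ are the fundamental semi-invariants of $\mathfrak m_E$. This recovers the theorem of [FJ1]. Setting $\mathbf y=0$ also gives:
$$\text{there is a point of }\mathfrak m\text{ at which every }f_j\text{ vanishes and no }\Delta_s\text{ vanishes.}\tag{7}$$

### 3.3. Proof of (c) ⇒ (a)

Let $Q$ be the set of all quadratic heights. For each string $S$ choose $t_0$ as in (c). For $s\in S$, let $\sigma(s)$ be whichever of $s\pm1$ is farther from $t_0$, and put
$$q_s=\max\{i_{s'}:\ s'\in S,\text{ and either } s'=s\text{ or }s\text{ lies between }t_0\text{ and }s'\}.$$
By (c2), $i_s\le q_s<j_s$. By (c1), $\sigma(s)$ is positive and is not a height. The map $\sigma$ is injective, and the sets $\partial S$ of different strings are disjoint.

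Form a word as follows.

1. Begin with the letters of type (W1).
2. For each active $s$, insert the pair $R_{\sigma(s)}R_s$ between columns $q_s$ and $q_s+1$. If several pairs from one string fall in the same gap, put those farther from $t_0$ first.
3. For each Pfaffian height $t$, insert $R_t$ immediately before column $i_t$, after any pairs in that gap.
4. Insert the remaining inner letters in any positions allowed by (W2).

Let $s$ be active, and let $t$ be its neighbour other than $\sigma(s)$. We check that no letter $R_t$ precedes the first $R_s$.

- If $t\ne t_0$, then $t=\sigma(\tilde s)$ for the next element $\tilde s\in S$ towards $t_0$. The pair for $\tilde s$ comes later, since $q_{\tilde s}\ge q_s$.
- If $t=t_0$ is a height, then $q_s<i_{t_0}$ by (c3), so $R_t$ comes later.
- If $t=t_0$ is not a height, there is no letter $R_t$.

By Proposition 8, $\Delta_s$ therefore restricts to a nonzero multiple of the variable of $R_{\sigma(s)}$. The other members of the list restrict to nonzero multiples of the other variables, one each. By Lemmas 6 and 7 and (R), the image of $x(\mathbf y)$ is a Weierstrass section. ∎

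**Example.** For $SO_{11}$ with $m=1$ and heights $(2,2,1)$, the word is
$$D_2\,R_3(y_1)\,R_2(y_2)\,D_2\,R_1(y_3)\,D_1.$$
The nonzero data on the section are a fixed unit vector $Ab_{1,1}$ and
$$Xb_{2,1}=b_{1,1},\quad Xb_{2,2}=y_2b_{1,2},\quad Xb_{3,1}=y_3b_{2,1}+b_{2,2},\quad C(b_{1,2},b_{2,2})=y_1.$$
Here $\Delta_2\doteq y_1$, $f_2=y_2$ and $\Delta_1\doteq y_3$.

## 4. The list is always fundamental

**Proposition 9.** *For every $P$, the $f$'s and $\Delta$'s are the fundamental semi-invariants.*

*Proof.* By Lemmas 5 and 6 it suffices to prove that they are irreducible. For the $f$'s this was shown in 3.2.

We first show that $\Delta_s(X^\circ,A,C)$ is an irreducible polynomial in $(A,C)$. The height sequences $(s)$ and $(s,s)$ satisfy (c), with $t_0=s-1$ when there is a string. By 3.3 and (R), their polynomials $\Delta_s$ are irreducible.

Suppose $s$ is quadratic or Pfaffian. Then $\xi_s(X^\circ)$ is the wedge of the first vectors of rows $1,\dots,s$. So $\Delta_s(X^\circ,A,C)$ is the irreducible polynomial for the sequence $(s)$, evaluated on the restriction of $(A,C)$ to the span of these vectors.

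Suppose $s$ is active. At $X^\circ$ we have $f_{j_s}=1$, and $\xi_s$ and $\eta_s$ involve only the first two vectors of rows $1,\dots,s$. They are given by the same formulas as for the sequence $(s,s)$ with $X:V_2\to V_1$ the identity matrix $I$. For that sequence, the open set $\{\det X|_{V_2}\ne0\}$ is isomorphic to $GL(V_2)\times\{X=I\}$. On it, $\Delta_s$ is a character of $GL(V_2)$ times its restriction to $\{X=I\}$. Since $\Delta_s$ remains irreducible after inverting $\det X|_{V_2}$, this restriction is irreducible.

Now suppose $\Delta_s=\phi_1\phi_2$ on $\mathfrak m$. Both factors are semi-invariants. Using the scalars in $GL(E)$, we see that they are homogeneous for the grading in which $X,A,C$ have degrees $0,1,2$. One factor, say $\phi_1$, is a nonzero constant on $\{X=X^\circ\}$. So $\phi_1$ has degree $0$ and depends only on $X$. It is therefore a constant times a monomial in the $f_j$. By (7), it is constant. ∎

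## 5. The obstructions

The implication (a) ⇒ (b) is clear: take the point where the section meets $\mathscr N$. It remains to prove (b) ⇒ (c). By Proposition 9, we may fix $x\in\mathfrak m$ at which all $f$'s and $\Delta$'s vanish and have independent differentials.

We use the following fact about a square matrix $M$ of functions with $\det M(x)=0$. If $d_x\det M\ne0$, then $M(x)$ has corank one, and
$$d_x\det M\doteq\varphi\,(d_xM)\,\ell,\tag{8}$$
where $\varphi$ and $\ell$ span the left and right kernels of $M(x)$.

### 5.1. Quadratic heights

Suppose $s$ and $s+1$ are both quadratic heights. Since $\Delta_k$ is quadratic in $\xi_k$, both $\xi_s(x)$ and $\xi_{s+1}(x)$ are nonzero. As $\xi_s$ and $\xi_{s+1}$ are incident, their subspaces have nested frames near $x$. By Lemma 4, $\Delta_s$ and $\Delta_{s+1}$ are unit multiples of $\det M$ and $\det M'$, where $M'$ is symmetric and $M$ is obtained by deleting its last row and column. Both matrices have corank one at $x$.

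Let $\ell$ span $\ker M(x)$. We claim that $(\ell,0)\in\ker M'(x)$. Otherwise $M'(x)(\ell,0)$ is a nonzero multiple of the last basis vector. By symmetry, every vector in $\ker M'(x)$ then has last coordinate zero. Such a vector is proportional to $(\ell,0)$, which is a contradiction.

By (8), $d_x\Delta_s$ and $d_x\Delta_{s+1}$ are proportional, contrary to the choice of $x$. So no two quadratic heights differ by $1$.

### 5.2. Factorisation at an active height

The common zero scheme of the $f$'s is smooth at $x$. Let $(\mathcal O,\mathfrak n)$ be its local ring at $x$. The $\Delta$'s are linearly independent in $\mathfrak n/\mathfrak n^2$. In particular:
$$\text{no }\Delta\text{ lies in }\mathfrak n^2,\text{ and no }\Delta\text{ divides another in }\mathcal O.\tag{9}$$

Let $s$ be active, $i=i_s$ and $j=j_s$. For $l<j$ put $a_{s,l}=T_{l+1}\cdots T_j\omega_j$. Since $\pi_ia_{s,i}=f_j\omega_i$ vanishes at $x$, there is a largest $l<j$ with $\pi_la_{s,l}(x)=0$. In this section, $q_s$ denotes that index. Then
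$$i_s\le q_s<j_s,\qquad a_{s,l}(x)\ne0\ \text{ for }q_s\le l<j_s.$$
Write $q=q_s$ and
$$a_s=a_{s,q},\qquad \beta_s=\omega_i^*T_{i+1}\cdots T_q,\qquad T_{\le q}=T_1\cdots T_q.$$

We have $\beta_s=\beta_s\pi_q$ and $f_j=\beta_s(a_s)=\beta_s(\pi_qa_s)$. Since $\pi_qa_s(x)=0$ and $d_xf_j\ne0$, we get $\beta_s(x)\ne0$. So, near $x$, $f_j$ is the determinant of the pairing between $\operatorname{sp}\beta_s$ and $\operatorname{sp}a_s$. This pairing has corank one at $x$.

Since $f_j=0$ in $\mathcal O$, we can choose frames over $\mathcal O$ with
$$a_s=v_1\wedge\dots\wedge v_s,\qquad\beta_s=\gamma_1\wedge\dots\wedge\gamma_s,\qquad(\gamma_a(v_b))=\operatorname{diag}(1,\dots,1,0).$$
Put $\ell_s=v_s$ and $\varphi_s=\gamma_s$. These span the two kernels of the pairing. Choose $w\in E\otimes\mathcal O$ with $\varphi_s(w)=1$ and $\gamma_a(w)=0$ for $a<s$. Define
$$z_{s,s-1}=v_1\wedge\dots\wedge v_{s-1},\qquad z_{s,s+1}=a_s\wedge w,$$
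$$\Pi_{s,t}=p_t(T_{\le q}z_{s,t})\in\mathcal O\qquad(t=s\pm1).$$

**Lemma 10.** *In $\mathcal O$ we have $\Delta_s\doteq\Pi_{s,s-1}\Pi_{s,s+1}$.*

*Proof.* Put $\tilde\tau=\tau_1(u)\cdots\tau_q(u)$, $\kappa=z_{s,s-1}$ and $d_k=\sum_{l=1}^q\min(k,n_l)$. Then (6) holds. On $\Lambda^sE$ we have $T_{\le q}=\xi_s\otimes\beta_s$. Hence, for some $\eta$,
$$\tilde\tau(\kappa\wedge w)=u^{d_s}\xi_s+\cdots,\qquad\tilde\tau(\kappa\wedge\ell_s)=u^{d_s-1}\eta+\cdots.$$
The same formula for $T_{\le q}$ shows that $\eta_s\in\eta+\mathcal O\xi_s$. As $B_s$ is skew, $\Delta_s=2B_s(\xi_s,\eta)$ in $\mathcal O$. Apply (2) to the two displayed multivectors, and compare coefficients of $u^{2d_s-1}$. ∎

By (9), exactly one of the two factors is a nonunit. Let $\sigma(s)\in\{s-1,s+1\}$ be its level. Then $\Pi_{s,\sigma(s)}$ is a unit multiple of $\Delta_s$. Also $\sigma(s)\ne0$, since $p_0$ is a nonzero constant.

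**Lemma 11.** *Let $t=s\pm1$, and let $z\in\Lambda^tE\otimes\mathcal O$ be decomposable and incident with $a_s$. Then $T_{\le q}z=c\,T_{\le q}z_{s,t}$ with $c\in\mathcal O$, given as follows.*

- *If $t=s+1$, write $z=a_s\wedge v$. Then $c=\varphi_s(v)$.*
- *If $t=s-1$, then $c=(\gamma_1\wedge\dots\wedge\gamma_{s-1})(z)$.*

*Proof.* Test the identity against a decomposable covector $\gamma\in\Lambda^tE^*$. By (I1) and (I2), $\gamma T_{\le q}$ is incident with $\beta_s$.

If $t=s+1$, then $\gamma T_{\le q}=\beta_s\wedge\chi$ for a linear form $\chi$. We compute $(\beta_s\wedge\chi)(a_s\wedge v)=-\chi(\ell_s)\varphi_s(v)$, which gives the claim.

If $t=s-1$, then $\gamma T_{\le q}$ lies in $\Lambda^{s-1}\operatorname{sp}\beta_s$. The pairing of this space with $\Lambda^{s-1}\operatorname{sp}a_s$ has only one nonzero entry in our frames. It pairs $\gamma_1\wedge\dots\wedge\gamma_{s-1}$ with $z_{s,s-1}$. ∎

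### 5.3. Comparing factors of the same level

**Lemma 12.** *If $s$ is active and $t=s\pm1$ is a height, then $q_s<i_t$ and $\sigma(s)\ne t$.*

*Proof.* If $i_t\le q_s$, then $T_{\le q_s}$ maps all $t$-vectors into $\mathcal O\xi_t$. So $\Delta_t$ divides $\Pi_{s,t}$, and hence divides $\Delta_s$, contradicting (9).

Thus $q_s<i_t$. By (I1) and (I2), the multivector $z=T_{q_s+1}\cdots T_{i_t}\omega_{i_t}$ is incident with $a_s$. Since $T_{\le q_s}z=\xi_t$, Lemma 11 shows that $\Pi_{s,t}$ divides $\Delta_t$. By (9), $\sigma(s)\neq t$. ∎

**Lemma 13.** *Let $s$ and $s'=s+2$ be active, and suppose that $t=s+1$ is not a height.*

- *If $q_s<q_{s'}$, then $\Pi_{s,t}\mid\Pi_{s',t}$.*
- *If $q_{s'}<q_s$, then $\Pi_{s',t}\mid\Pi_{s,t}$.*
- *If $q_s=q_{s'}$, then at least one of these divisibilities holds.*

*Proof.* Suppose first that $j_s\le q_{s'}$. Then $T_{q_s+1}\cdots T_{q_{s'}}z_{s',t}$ has passed through column $j_s$, so it is incident with $a_s$. Lemma 11 gives $\Pi_{s,t}\mid\Pi_{s',t}$. The case $j_{s'}\le q_s$ is symmetric.

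We may therefore assume that $q=\max(q_s,q_{s'})$ is less than both $j_s$ and $j_{s'}$. Put $a=a_{s,q}$ and $a'=a_{s',q}$. They are incident and nonzero at $x$. So $\operatorname{sp}a\subset\operatorname{sp}a'$ are direct summands of $E\otimes\mathcal O$. Consider two conditions at the point $x$:

- **(i)** $q=q_{s'}$ and $\ell_{s'}\notin\operatorname{sp}a$;
- **(ii)** $q=q_s$ and $\varphi_s$ does not vanish on $\operatorname{sp}a'$.

If (i) holds, choose a $t$-vector $z$ whose subspace contains $\operatorname{sp}a$ and is a complement to $\mathcal O\ell_{s'}$ in $\operatorname{sp}a'$. By Lemma 11 for $s'$, the element $p_t(T_{\le q}z)$ is a unit multiple of $\Pi_{s',t}$. By (I1) and Lemma 11 for $s$, it is a multiple of $\Pi_{s,t}$. So $\Pi_{s,t}\mid\Pi_{s',t}$.

If (ii) holds, take $z=a\wedge v$ with $v\in\operatorname{sp}a'$ and $\varphi_s(v)$ a unit. The same argument gives $\Pi_{s',t}\mid\Pi_{s,t}$.

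It remains to verify the appropriate condition. From now on we evaluate at $x$. Note that $\pi_q$ is nonzero on a nonzero decomposable multivector exactly when the projection of its subspace to $V_q$ has maximal rank. Note also that $n_q\ne s+1$. We identify $V_q^*$ with the annihilator of the other columns.

*Case $q=q_{s'}>q_s$.* Here $\pi_qa\ne0$ and $\pi_qa'=0$. If $n_q\le s$, then $\operatorname{sp}a$ would map onto $V_q$, and so would $\operatorname{sp}a'$. Hence $n_q\ge s+2$. The projection to $V_q$ is therefore injective on $\operatorname{sp}a$, but kills a nonzero $v\in\operatorname{sp}a'$. Since $\beta_{s'}=\beta_{s'}\pi_q$, we have $\operatorname{sp}\beta_{s'}\subset V_q^*$. So $v$ is proportional to $\ell_{s'}$, and (i) holds.

*Case $q=q_s>q_{s'}$.* Here $\pi_qa=0$ and $\pi_qa'\ne0$. If $n_q\ge s+2$, the projection would be injective on $\operatorname{sp}a'$, and so on $\operatorname{sp}a$. Hence $n_q\le s$. Therefore some $\chi\in V_q^*$ kills $\operatorname{sp}a$ but not $\operatorname{sp}a'$. Since $\beta_s=\beta_s\pi_q$, we have $V_q^*\subset\operatorname{sp}\beta_s$. So $\chi$ is proportional to $\varphi_s$, and (ii) holds.

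*Case $q_s=q_{s'}$.* By (I1) and (I2), we also have $\operatorname{sp}\beta_s\subset\operatorname{sp}\beta_{s'}$. If both (i) and (ii) fail, then $\ell_{s'}$ is proportional to $\ell_s$, and $\varphi_s$ is proportional to $\varphi_{s'}$. Choose nested frames on a neighbourhood of $x$ in $\mathfrak m$. Up to units, $f_{j_s}$ and $f_{j_{s'}}$ are then the determinants of two pairing matrices, the first a corner of the second. At $x$ they have the same left and right kernels. By (8) their differentials at $x$ are proportional, which is a contradiction. ∎

### 5.4. End of the proof of Theorem 1

Suppose that $\sigma(s)=t$ and that the other neighbour $s'$ of $t$ is also active. By Lemma 12, $t$ is not a height. By (9), $\Pi_{s,t}$ cannot divide $\Pi_{s',t}$. So Lemma 13 gives $q_{s'}\le q_s$ and $\Pi_{s',t}\mid\Pi_{s,t}$. Using (9) again, we conclude that
$$q_{s'}\le q_s\quad\text{and}\quad\sigma(s')\ne t.\tag{10}$$

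Let $S$ be a string. By (10), if $\sigma(s)=s+1$ for some $s\in S$, then the same holds for all larger members of $S$. Hence there is $t_0\in\partial S$ with $\sigma(s)=s-1$ for $s<t_0$ and $\sigma(s)=s+1$ for $s>t_0$.

Every element of $\partial S\setminus\{t_0\}$ is a value of $\sigma$, so it is neither zero nor a height. This is (c1).

If $s$ lies between $t_0$ and $s'$, repeated use of (10) gives $i_{s'}\le q_{s'}\le q_s<j_s$. This is (c2).

Finally, suppose $t_0$ is a height and $s\in S$. Let $\tilde s$ be the neighbour of $t_0$ on the side of $s$. Then $i_s\le q_s\le q_{\tilde s}<i_{t_0}$, by (10) and Lemma 12. This is (c3). Together with 5.1, this proves (c). ∎

## 6. Proofs of the corollaries

### Proof of Corollary 2

Type A is the theorem of [FJ1], reproved in 3.2. For $SO(V)$ with $\dim V$ odd, two consecutive quadratic heights or an active height would require $\dim V\ge9$. So (c) always holds in types $B_2$ and $B_3$.

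In type $G_2$ we use (R), since the number of fundamental semi-invariants is at most the rank of the character group of $P$.

- For the Borel subgroup, take the span of the two simple root vectors.
- For one maximal parabolic subgroup, $\mathfrak m/[\mathfrak m,\mathfrak m]$ is the space of binary cubics. The discriminant equals $-4y$ on the line $a^2b+yb^3$.
- For the other, $G/P$ is the five-dimensional quadric. Its cotangent space $\mathfrak m$ carries a nondegenerate semi-invariant quadratic form. This form is a coordinate on a line $e+\mathbb Cv$, where $e$ and $v$ are isotropic and not orthogonal.

Condition (c), and hence (b), fails in each of the following cases:

| Type | $m$ | Heights |
|---|---|---|
| $C_3$ | $0$ | $(1,2)$ |
| $B_4$ | $3$ | $(1,2)$ |
| $D_4$ | $0$ | $(1,2,1)$ |

Every remaining simple group has a standard Levi subgroup $M$ of one of these three types. Let $P$ be the preimage of the corresponding parabolic subgroup of $M$ in the standard parabolic subgroup of $G$ with Levi factor $M$.

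The projection $\mathfrak m\to\mathfrak m\cap\operatorname{Lie}M$ is linear, surjective and $P$-equivariant. So it pulls fundamental semi-invariants back to fundamental semi-invariants. If $P$ had a Weierstrass section, (b) would hold at some point of $\mathfrak m$. It would then hold for $P\cap M$ at the image of that point, a contradiction. ∎

### Proof of Corollary 3

The only string is $\{2\}$, and (c1) forces $t_0=1$. So (c) says exactly that $i_2<i_1$. This proves the first assertion.

For $(2,2,1)$ the fundamental semi-invariants are $f_2,\Delta_1,\Delta_2$. By (b), $\mathscr N$ has a component of codimension $3$.

Now consider the locus
$$AX|_{V_2}=0,\qquad A|_{V_1}\ne0,\qquad X|_{V_2}\ne0,$$
which has codimension $2$ in $\mathfrak m$. On it $X|_{V_2}$ has rank one, so $f_2=0$. Let $\kappa$ span $XV_2$. Then $p_1(\kappa)=0$.

The vector $\xi_1$ lies in $XV_2$, so $\Delta_1=0$. Moreover $\xi_2=\omega_1$ and
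$$\eta_2=b_{2,1}\wedge Xb_{2,2}+Xb_{2,1}\wedge b_{2,2}$$
are both of the form $\kappa\wedge v$. So $\Delta_2=0$ by (2).

The locus therefore lies in $\mathscr N$, which thus also has a component of codimension at most $2$. ∎
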